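\documentclass[a4paper,11pt]{amsart}

\usepackage[text={440pt,660pt},centering]{geometry}
\usepackage{amsthm,amssymb,amsmath,amsfonts}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{example}[proposition]{Example}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Rd}{{\mathbb{R}^d}}
\newcommand{\Er}{\mathbb{E}_{\rho}}
\renewcommand{\Pr}{\mathbb{P}_{\rho}}
\newcommand{\var}{\mathbb{V}\!\mathrm{ar}_{\rho}}
\renewcommand{\a}{\mathbf{a}}
\renewcommand{\d}{\mathrm{d}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Diri}{\mathcal{E}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\mmd}{\mathcal{M}_\delta}
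\newcommand{\Ind}[1]{\mathbf{1}_{\{#1\}}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\title[A short proof of variance decay]{A short proof of the variance decay for an interacting particle system on continuum configuration spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a system of locally interacting diffusions on $\Rd$, reversible for the Poisson measure, C.~Gu proved that the variance of a local observable decays like $t^{-\frac d2}$ times a power of $\log t$. We give a short proof of this theorem, which also removes the logarithm, replaces the $L^\infty$ norm of the observable by its variance, and gives a constant independent of the density. The proof takes place in Fock space and rests on Heisenberg's inequality and one weighted energy estimate.

\bigskip

\noindent \textsc{MSC 2010:} 82C22, 60K35, 60H07.

\medskip

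\noindent \textsc{Keywords:} interacting particle system, relaxation to equilibrium, Fock space, uncertainty principle.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the speed at which an infinite system of interacting diffusions relaxes to equilibrium. A configuration is a locally finite sum $\mu=\sum_i\delta_{x_i}$ of Dirac masses on $\Rd$, $d\geq1$. The equilibrium measure $\Pr$ is the Poisson law of density $\rho\in(0,\infty)$, with expectation $\Er$ and variance $\var$. A particle at $x$ diffuses with a symmetric matrix $\a(\mu,x)$, which lies between $\mathrm{Id}$ and $\Lambda\,\mathrm{Id}$ and is a fixed measurable function of the configuration seen from $x$ within distance $1$. The evolution is given by the semigroup $(P_t)_{t\geq0}$ of the Dirichlet form
\begin{equation}\label{eq:Dirichlet}
\Diri^{\a}(f,g):=\Er\left[\int_{\Rd}\nabla f(\mu,x)\cdot\a(\mu,x)\nabla g(\mu,x)\,\d\mu(x)\right],
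\end{equation}
where $\nabla f(\mu,x)$ is the gradient in the position of the particle at $x$. Precise definitions are in Section~\ref{sec:Pre}. We write $u_t:=P_tu$ and $Q_l:=[-\frac l2,\frac l2]^d$.

\begin{theorem}[Decay of variance]\label{thm:main}
There is a finite constant $C=C(d,\Lambda)$ such that, for every $u\in L^2(\Pr)$ depending only on the configuration in $Q_{l_u}$ and every $t>0$,
\begin{equation}\label{eq:main}
\var[u_t]\leq C\left(\frac{1+l_u}{\sqrt t}\right)^{d}\var[u].
\end{equation}
\end{theorem}

The main theorem of Gu \cite[Theorem 1.1]{Gu} is the bound
\[
\var[u_t]\leq C(\rho,d,\Lambda)\,(1+|\log t|)^{\gamma}\left(\frac{1+l_u}{\sqrt t}\right)^{d}\|u\|_{L^\infty}^2
\]
for smooth bounded local $u$, with some $\gamma=\gamma(\rho,d,\Lambda)>0$. Since $\var[u]\leq\|u\|^2_{L^\infty}$, it follows from \eqref{eq:main} with any $\gamma\geq0$. The powers of $t$ and $l_u$ in \eqref{eq:main} are optimal (Example~\ref{ex:free}). As far as we know, the bound without logarithm is new for this model.

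\smallskip

Two methods have been used for such estimates. Bertini and Zegarlinski \cite{BZ} treated the symmetric exclusion process by chaos expansion and an inequality in the style of Nash \cite{Nash}. Their method needs a substitute for the $L^1$ norm that is contracted by the semigroup, and none is known for general interactions. Janvresse, Landim, Quastel and Yau \cite{JLQY} treated the zero-range process by comparing $u_t$ with its spatial average, using localization, spectral gaps in boxes and entropy. Their method was adapted to a Ginzburg--Landau model in \cite{LY}, to Kawasaki dynamics in \cite{CCR}, and to the present model in \cite{Gu}. Gu and Yang \cite{GY} combined both methods with quantitative homogenization and found the exact asymptotics for non-gradient exclusion processes. For the present model, homogenization gives the asymptotics of the density correlations \cite{GMN}. Like \cite{JLQY,Gu}, we compare $u_t$ with its spatial average. The rest of the argument is shorter for three reasons.

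First, we bound the difference between a function and its translates by an elementary inequality, Proposition~\ref{prop:Translation}. A translation moves the $n$ variables of the $n$-th chaos kernel together, which costs a factor $\sqrt n$. Heisenberg's inequality in dimension $dn$ gains the same factor. This cancellation is the main new point. It replaces the spectral inequality, the large deviation bound, the eigenvalue perturbation, the coarse-graining and covering arguments, and the entropy estimate of \cite{Gu}.

Second, localization reduces to Leibniz's rule. The idea of weighting the increments of the conditional expectations of $u_t$ on growing regions comes from \cite{JLQY} and \cite[Section~4]{Gu}, and is a version of the weighted energy method of Gaffney \cite{Gaffney} and Davies \cite{Davies}. In Fock space this weighting is multiplication by a Lipschitz function, so there is no spatial martingale to regularize.

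Finally, the two estimates combine into a differential inequality that can be integrated directly, with no iteration over scales. Here we borrow a scheme of Mourrat and Otto \cite[Section~3]{MO}, who coupled a Nash inequality containing a weighted $L^2$ norm with a bound on the growth of that norm, for a single random walk in a degenerate environment.

\smallskip

Section~\ref{sec:Pre} defines the model and rewrites it in Fock space. Section~\ref{sec:Strategy} states the two estimates and deduces Theorem~\ref{thm:main} from them. They are proved in Sections~\ref{sec:Localization} and~\ref{sec:Translation}. The only results on Poisson processes that we quote are Mecke's formula and the Fock space isometry.

\section{Preliminaries}\label{sec:Pre}

\subsection{Notations}
Let $\mmd(\Rd)$ be the set of configurations, $\mu|_U$ the restriction of $\mu$ to a Borel set $U$, and $\F_U$ the $\sigma$-algebra generated by this restriction. The closed ball of radius $s$ around the origin is $B_s$, and $\A_sf:=\Er[f\,|\,\F_{B_s}]$. Translations act by $\tau_h\sum_i\delta_{x_i}:=\sum_i\delta_{x_i+h}$ and $\tau_hf(\mu):=f(\tau_{-h}\mu)$. Unless stated otherwise, $\|\cdot\|$ and $\la\cdot,\cdot\ra$ refer to $L^2(\Pr)$ or to the space $L^2(\lambda)$ defined below.

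As in \cite{Gu}, the space $C_c^\infty(\mmd(\Rd))$ consists of the bounded functions $f$ that are $\F_U$-measurable for some compact $U$, and for which $(x_1,\dots,x_n)\mapsto f(\sum_{i=1}^n\delta_{x_i})$ is smooth on $(\Rd)^n$ for every $n$. For such $f$ and a particle $x$ of $\mu$, the vector $\nabla f(\mu,x)$ is the gradient of $y\mapsto f(\mu-\delta_x+\delta_y)$ at $y=x$. Put
\[
\Diri(f):=\Er\left[\int_{\Rd}|\nabla f(\mu,x)|^2\,\d\mu(x)\right].
\]
The space $H^1_0$ is the completion of $\{f\in C_c^\infty(\mmd(\Rd)):\Diri(f)<\infty\}$ for the norm $(\|f\|^2+\Diri(f))^{1/2}$.

\subsection{Construction of model}
Fix $\Lambda\geq1$ and a measurable map $\a_\circ:\mmd(\Rd)\to\R^{d\times d}_{sym}$ satisfying $\mathrm{Id}\leq\a_\circ(\mu)\leq\Lambda\,\mathrm{Id}$ and $\a_\circ(\mu)=\a_\circ(\mu|_{B_1})$ for every $\mu$. Set $\a(\mu,x):=\a_\circ(\tau_{-x}\mu)$. The form \eqref{eq:Dirichlet} with domain $H^1_0$ is closed, and $\Diri^\a(f,f)\geq\Diri(f)$. Let $(P_t)_{t\geq0}$ be its self-adjoint contraction semigroup on $L^2(\Pr)$.

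By the spectral theorem, $P_t$ is injective, and $t\mapsto u_t\in L^2(\Pr)$ is continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$. For $t>0$ we have $u_t\in H^1_0$ and
\begin{equation}\label{eq:Evolution}
\la g,\partial_tu_t\ra=-\Diri^\a(g,u_t)\qquad\text{for all }g\in H^1_0 .
\end{equation}
Constants have zero energy, so $P_t$ fixes them and preserves the mean. Each $\tau_h$ is unitary and preserves $H^1_0$ and $\Diri^\a$, so it commutes with $P_t$.

\subsection{Fock space}
Let $\Gamma:=\bigsqcup_{n\geq0}(\Rd)^n$. Let $\lambda$ be the measure on $\Gamma$ equal to $\rho^n/n!$ times Lebesgue measure on $(\Rd)^n$, with unit mass on the single point $(\Rd)^0$. For $X=(x_1,\dots,x_n)\in\Gamma$, define
\[
r(X):=\max_{1\leq i\leq n}|x_i|,\qquad \hat f(X):=\Er[D_{x_1}\cdots D_{x_n}f],\qquad D_xf(\mu):=f(\mu+\delta_x)-f(\mu),
\]
with $r=0$ and $\hat f=\Er[f]$ when $n=0$. We use two standard facts, both found in \cite{LP}.
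\begin{itemize}
\item \emph{Mecke's formula.} If $H$ is measurable and nonnegative, or if either side converges absolutely, then $\Er\int H(\mu,x)\,\d\mu(x)=\rho\int\Er[H(\mu+\delta_x,x)]\,\d x$.
\item \emph{Fock space isometry} \cite[Theorems 1.1 and 1.3]{LP}. The map $f\mapsto\hat f$ is unitary from $L^2(\Pr)$ onto the space $L^2_{sym}(\lambda)$ of functions in $L^2(\lambda)$ that are symmetric on each $(\Rd)^n$.
\end{itemize}
For bounded $f$ we have $D_x\tau_hf=\tau_hD_{x-h}f$. Since $\A_s$ integrates out the independent configuration outside $B_s$, we also have $D_x\A_sf=\Ind{|x|\leq s}\A_sD_xf$. Iterating these identities and using the density of bounded functions gives, for every $f\in L^2(\Pr)$,
\begin{equation}\label{eq:Rules}
\widehat{\tau_hf}(X)=\hat f(x_1-h,\dots,x_n-h),\qquad \widehat{\A_sf}=\Ind{r\leq s}\,\hat f .
\end{equation}
In particular, $h\mapsto\tau_hf$ is continuous in $L^2(\Pr)$.

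On each component of $\Gamma$, let $\nabla F$ be the weak gradient in all $dn$ coordinates. Let $\HH$ be the Hilbert space of $F\in L^2_{sym}(\lambda)$ with $|\nabla F|\in L^2(\lambda)$, normed by $(\|F\|^2+\|\nabla F\|^2)^{1/2}$. Because $n\cdot\rho^n/n!=\rho\cdot\rho^{n-1}/(n-1)!$, symmetric functions $F$ and $H\geq0$ satisfy
\begin{equation}\label{eq:Sum}
\int_\Gamma H\,|\nabla F|^2\,\d\lambda=\rho\int_{\Rd}\int_\Gamma H(x,X)\,|\nabla_xF(x,X)|^2\,\d\lambda(X)\,\d x .
\end{equation}

For $x\in\Rd$, let $\a_x$ be the operator on $L^2_{sym}(\lambda)^d$ that corresponds under the isometry to multiplication by the matrix $\a(\mu+\delta_x,x)$. It is self-adjoint, with $1\leq\a_x\leq\Lambda$. The matrix is $\F_{B_{|x|+1}}$-measurable, so it can be taken out of $\A_s$ when $s\geq|x|+1$. By \eqref{eq:Rules},
\begin{equation}\label{eq:Commute}
\a_x\text{ commutes with multiplication by }\Ind{r\leq s}\text{ for every }s\geq|x|+1 .
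\end{equation}

The next lemma is well known for $\a=\mathrm{Id}$, where it identifies the generator with the second quantization of the Laplacian \cite{AKR}. We include a proof because we need the exact domain.

\begin{lemma}\label{lem:Fock}
A function $f\in L^2(\Pr)$ belongs to $H^1_0$ if and only if $\hat f\in\HH$. For $f,g\in H^1_0$,
\begin{equation}\label{eq:Forms}
\Diri(f)=\|\nabla\hat f\|^2,\qquad
\Diri^\a(g,f)=\rho\int_{\Rd}\big\la\nabla_x\hat g(x,\cdot),\,\a_x\nabla_x\hat f(x,\cdot)\big\ra\,\d x .
\end{equation}
\end{lemma}

\begin{proof}
Let $f\in C_c^\infty(\mmd(\Rd))$ have finite energy. For each $\mu$, the map $x\mapsto D_xf(\mu)$ is smooth, with gradient $\nabla f(\mu+\delta_x,x)$. By Mecke's formula, this gradient is in $L^2(\d x\otimes\Pr)$. The isometry acts only on $\mu$, so it commutes with weak derivatives in $x$, and it sends $D_xf$ to $\hat f(x,\cdot)$. Hence it sends $\nabla f(\cdot+\delta_x,x)$ to $\nabla_x\hat f(x,\cdot)$. Mecke's formula and \eqref{eq:Sum} now give \eqref{eq:Forms} for such functions. By completion, $f\mapsto\hat f$ maps $H^1_0$ isometrically onto a closed subspace of $\HH$, and \eqref{eq:Forms} holds on $H^1_0$.

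It remains to show that any $F\in\HH$ orthogonal to this subspace vanishes. For $\varphi\in C_c^\infty(\Rd)$ with $-1\leq\varphi\leq0$, the function
\[
e_\varphi\Big(\sum_i\delta_{x_i}\Big):=e^{-\rho\int\varphi}\prod_i(1+\varphi(x_i))
\]
is in $C_c^\infty(\mmd(\Rd))$ and has finite energy. It has mean $1$ and $D_xe_\varphi=\varphi(x)e_\varphi$, so its transform is $\varphi^{\otimes n}$ on $(\Rd)^n$. Replace $\varphi$ by $s\varphi$ with $s\in[0,1]$, and expand the orthogonality relation in powers of $s$. This shows that the restriction $F_n$ of $F$ to $(\Rd)^n$ is orthogonal to $\varphi^{\otimes n}$ in $H^1(\R^{dn})$. By polarization and the symmetry of $F_n$, it is orthogonal to $\varphi_1\otimes\dots\otimes\varphi_n$ for all nonpositive test functions $\varphi_i$. Every test function is a difference of two nonpositive ones, so these products span a dense subspace of $H^1(\R^{dn})$. Thus $F_n=0$ for every $n$.
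\end{proof}

\subsection{A solvable case}
The following example, adapted from \cite[Section 2.3]{Gu}, is not used in the proof.

\begin{example}\label{ex:free}
If $\a=\mathrm{Id}$, then by Lemma~\ref{lem:Fock} the function $\hat u_t$ solves the heat equation on each component of $\Gamma$. For $u(\mu)=\mu(Q_l)$, we get $\var[u]=\rho\,l^d$ and
\[
\var[u_t]=\rho\,\|e^{t\Delta}\mathbf 1_{Q_l}\|^2_{L^2(\Rd)}\sim(8\pi)^{-\frac d2}\left(\frac l{\sqrt t}\right)^d\var[u]\qquad(t\to\infty).
\]
So \eqref{eq:main} is sharp, up to the constant, for $l\geq1$.
\end{example}

\section{Strategy of proof}\label{sec:Strategy}

\subsection{Outline}
By \eqref{eq:Rules}, the function $r$ measures how far from the origin an observable depends on the configuration. Our first estimate controls the growth of a moment of $r$ along the semigroup. The second says that a function with small energy and small moment is nearly invariant under translation.

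\begin{proposition}[Localization]\label{prop:Localization}
Let $\ell\geq4d\Lambda$, and let $u\in L^2(\Pr)$ be $\F_{B_\ell}$-measurable with $\|u\|=1$. Then for every $t\geq0$,
\begin{equation}\label{eq:Localization}
\|r^d\,\hat u_t\|^{\frac2d}\leq\ell^2+4d\Lambda^2\int_0^t\|u_s\|^{\frac2d}\,\d s .
\end{equation}
\end{proposition}

\begin{proposition}[Translation]\label{prop:Translation}
For every $f\in H^1_0$ with $\|r\hat f\|<\infty$ and every $h\in\Rd$,
\begin{equation}\label{eq:Translation}
\|f-\tau_hf\|^3\leq\frac8d\,|h|\,\|r\hat f\|\,\Diri(f).
\end{equation}
\end{proposition}

\subsection{Proof of Theorem~\ref{thm:main}}
We may assume $\Er[u]=0$ and $\|u\|=1$, so that $\var[u_t]=\|u_t\|^2$. Take $\ell:=4d\Lambda(1+l_u)$, so that $Q_{l_u}\subseteq B_\ell$, and define
\[
q(t):=\|u_t\|^{\frac2d},\qquad \sigma(t):=\ell^2+4d\Lambda^2\int_0^tq(s)\,\d s .
\]
Both functions are positive, continuous on $[0,\infty)$ and $C^1$ on $(0,\infty)$.

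\smallskip

\textit{Step 1: Spatial average.} For $K>0$, let $S_K:=|B_K|^{-1}\int_{B_K}\tau_h\,\d h$. If $|h-h'|>2\ell$, then $\tau_hu$ and $\tau_{h'}u$ are independent and centered, hence orthogonal. For all other pairs, their inner product is at most $1$. Since $P_t$ is a contraction that commutes with $S_K$,
\[
\|S_Ku_t\|^2\leq\|S_Ku\|^2\leq\frac{|B_{2\ell}|}{|B_K|}=\left(\frac{2\ell}K\right)^d .
\]
Fix $t>0$ and choose $K:=8\ell/q(t)$. The right side is then $4^{-d}\|u_t\|^2$, so
\begin{equation}\label{eq:Half}
\tfrac12\|u_t\|\leq\|u_t-S_Ku_t\|\leq\sup_{|h|\leq K}\|u_t-\tau_hu_t\| .
\end{equation}

\textit{Step 2: A differential inequality.} H\"older's inequality and Proposition~\ref{prop:Localization} give
\[
\|r\hat u_t\|\leq\|r^d\hat u_t\|^{\frac1d}\,\|u_t\|^{1-\frac1d}\leq\sqrt{\sigma/q}\;\|u_t\| .
\]
We cube \eqref{eq:Half} and apply Proposition~\ref{prop:Translation} to get
\[
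\frac18\|u_t\|^3\leq\frac8d\cdot\frac{8\ell}q\cdot\sqrt{\sigma/q}\;\|u_t\|\;\Diri(u_t).
\]
By \eqref{eq:Evolution}, $-q'/q=\frac2d\,\Diri^\a(u_t,u_t)/\|u_t\|^2\geq\frac2d\,\Diri(u_t)/\|u_t\|^2$. Therefore
\begin{equation}\label{eq:ODE}
-q'\geq\frac{q^{5/2}}{2^8\,\ell\sqrt\sigma}\qquad\text{on }(0,\infty).
\end{equation}

\textit{Step 3: Integration.} Put $\kappa:=2^{10}d\Lambda^2$. From the definition of $\sigma$ and \eqref{eq:ODE},
\[
(\sqrt\sigma)'=\frac{2d\Lambda^2q}{\sqrt\sigma}\leq\kappa\ell\,\frac{-q'}{2q^{3/2}}=\kappa\ell\,(q^{-1/2})' .
\]
Since $\sqrt{\sigma(0)}=\ell$ and $q(0)=1$, it follows that $\sqrt\sigma\leq\kappa\ell\,q^{-1/2}$ at all times. Inserting this in \eqref{eq:ODE} gives $(q^{-2})'\geq(2^7\kappa\ell^2)^{-1}$, and hence
\[
\var[u_t]=q(t)^d\leq\left(1+\frac t{2^7\kappa\ell^2}\right)^{-\frac d2}.
\]
This proves \eqref{eq:main} with $C=(2^{21}d^3\Lambda^4)^{d/2}$. \qed

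\section{Localization estimate}\label{sec:Localization}

\begin{proof}[Proof of Proposition~\ref{prop:Localization}]
Fix a cutoff $N>\ell$ and define
\[
\phi(s):=\big((s\vee\ell)\wedge N\big)^d,\qquad w:=\phi(r).
\]
The function $\phi$ is nondecreasing, and $\phi(s+1)\leq(1+1/\ell)^d\phi(s)\leq e^{d/\ell}\phi(s)$. Since $r$ is $1$-Lipschitz on each $(\Rd)^n$, the weight $w$ is bounded and Lipschitz, uniformly in $n$, and $|\nabla w|\leq d\,w^{1-1/d}$.

\smallskip

\textit{Step 1: Weighted energy.} Let $f\in H^1_0$. Then $w^2\hat f\in\HH$, so by Lemma~\ref{lem:Fock} there is $g\in H^1_0$ with $\hat g=w^2\hat f$. We claim that
\begin{equation}\label{eq:Weighted}
\Diri^\a(g,f)\geq-2\Lambda^2\,\|\hat f\,\nabla w\|^2 .
\end{equation}
For almost every $x\in\Rd$, consider the following symmetric functions on $\Gamma$:
\begin{align*}
G&:=\nabla_x\hat f(x,\cdot),& W&:=w(x,\cdot)=\phi(r\vee|x|),\\
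J&:=\hat f(x,\cdot)\,\nabla_xw(x,\cdot),& V&:=\phi\big(r\vee(|x|+1)\big).
\end{align*}
Leibniz's rule gives $\nabla_x\hat g(x,\cdot)=W^2G+2WJ$. The weight $W$ need not commute with $\a_x$, but $V$ does, by \eqref{eq:Commute} and the identity
\[
V=N^d-\int_{|x|+1}^\infty\phi'(s)\,\Ind{r\leq s}\,\d s .
\]
The two weights are close: the ratio $\theta:=W/V$ takes values in $[e^{-d/\ell},1]$, so that
\[
0\leq1-\theta^2\leq\frac{2d}\ell\leq\frac1{2\Lambda}.
\]
We move one factor $V$ through $\a_x$ and use $1\leq\a_x\leq\Lambda$:
\begin{align*}
\la W^2G+2WJ,\,\a_xG\ra
&=\la VG-(1-\theta^2)VG+2\theta J,\ \a_x(VG)\ra\\
&\geq\|VG\|^2-\tfrac12\|VG\|^2-2\Lambda\|J\|\,\|VG\|\\
&\geq-2\Lambda^2\|J\|^2 .
\end{align*}
Now integrate against $\rho\,\d x$. The left side gives $\Diri^\a(g,f)$ by \eqref{eq:Forms}, and $\rho\int\|J\|^2\,\d x=\|\hat f\,\nabla w\|^2$ by \eqref{eq:Sum}. This proves \eqref{eq:Weighted}.

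\smallskip

\textit{Step 2: End of the proof.} Let $m(t):=\|w\hat u_t\|^2$, which is positive. Apply \eqref{eq:Evolution}, then \eqref{eq:Weighted} with $f=u_t$, then H\"older's inequality. For $t>0$ this gives
\[
m'(t)\leq4\Lambda^2\|\hat u_t\nabla w\|^2\leq4d^2\Lambda^2\,\|w^{1-\frac1d}\hat u_t\|^2\leq4d^2\Lambda^2\,m(t)^{1-\frac1d}\,\|u_t\|^{\frac2d},
\]
that is, $(m^{1/d})'\leq4d\Lambda^2\|u_t\|^{2/d}$. By \eqref{eq:Rules}, $\hat u$ vanishes on $\{r>\ell\}$, so $m(0)^{1/d}=\ell^2$. Hence $m(t)^{1/d}$ is at most the right side of \eqref{eq:Localization}. As $N\to\infty$, the weight $w$ increases to $(r\vee\ell)^d\geq r^d$, and monotone convergence gives \eqref{eq:Localization}.
\end{proof}

\section{Translation estimate}\label{sec:Translation}

\begin{proof}[Proof of Proposition~\ref{prop:Translation}]
Write $F:=\hat f$ and $F^h:=\widehat{\tau_hf}$, and let $\|\cdot\|_n$ be the $L^2(\lambda)$ norm on the component $(\Rd)^n$. The two functions agree on the component $n=0$, so let $n\geq1$. By Lemma~\ref{lem:Fock}, $F$ is in $H^1(\R^{dn})$ on this component. By \eqref{eq:Rules}, $F^h$ is its translate by the vector $(h,\dots,h)$, which has length $\sqrt n\,|h|$. Thus
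\begin{equation}\label{eq:Shift}
\|F-F^h\|_n\leq\sqrt n\,|h|\,\|\nabla F\|_n .
\end{equation}

On the other hand, $|X|\leq\sqrt n\,r(X)$. The vector field $XF^2$ therefore lies in $W^{1,1}(\R^{dn})$, and its divergence has integral zero. This yields Heisenberg's inequality
\[
dn\,\|F\|_n^2=-2\int_{(\Rd)^n}F\,X\cdot\nabla F\,\d\lambda\leq2\sqrt n\,\|rF\|_n\,\|\nabla F\|_n ,
\]
and so
\begin{equation}\label{eq:Heisenberg}
\|F-F^h\|_n^2\leq4\|F\|_n^2\leq\frac8{d\sqrt n}\,\|rF\|_n\,\|\nabla F\|_n .
\end{equation}
In the product of \eqref{eq:Shift} and \eqref{eq:Heisenberg}, the factors $\sqrt n$ cancel:
\[
\|F-F^h\|_n^3\leq\frac{8|h|}d\,\|rF\|_n\,\|\nabla F\|_n^2 .
\]
Raise this to the power $\frac23$, sum over $n$, and apply H\"older's inequality with exponents $3$ and $\frac32$:
\[
\|f-\tau_hf\|^2\leq\left(\frac{8|h|}d\right)^{\frac23}\Big(\sum_n\|rF\|_n^2\Big)^{\frac13}\Big(\sum_n\|\nabla F\|_n^2\Big)^{\frac23}.
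\]
The two sums equal $\|r\hat f\|^2$ and $\Diri(f)$, the second by \eqref{eq:Forms}. This is \eqref{eq:Translation}.
\end{proof}

\end{document}
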